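\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\def\si{\sigma}
\def\Ga{\Gamma}
\def\De{\Delta}
\def\ov{\overline}
\def\wt{\widetilde}
\def\pa{\partial}
\def\nt{\noindent}
\def\R{{\bf R}}
\def\C{{\bf C}}
\def\Z{{\bf Z}}
\def\CP{{\bf CP}}
\def\RP{{\bf RP}}
\def\CPb{\ov{\bf CP}{}^2}

\begin{document}

\title{Complete decomposability and real elliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the quotient of a real elliptic surface by its complex conjugation is completely decomposable whenever it is simply connected. This completes the proof of Finashin's decomposability conjecture for K\"ahler surfaces that are not of general type.
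\end{abstract}

\maketitle

\nt 2020 MS Classification: 57K40, 14P25, 14J27

\section{Introduction}\label{intro}

A real structure on a compact complex surface $X$ is an anti-holomorphic involution $\si$. Its fixed set $X_\R$ is a surface, possibly empty, and the quotient $Y=X/\si$ is a closed oriented smooth 4-manifold. The quotient is simply connected if, for instance, $X$ is simply connected and $X_\R\neq\emptyset$. It is natural to ask which smooth manifolds arise in this way.

A 4-manifold is called \emph{completely decomposable} if it is diffeomorphic to a connected sum of copies of $\CP^2$, $\CPb$ and $S^2\times S^2$, the empty sum being $S^4$. The quotient of $\CP^2$ is $S^4$ by the theorem of Kuiper and Massey \cite{ku, ma}. Donaldson \cite{do} observed that simply connected quotients of K3 surfaces are completely decomposable, and Akbulut \cite{ak} proved the same for a series of double planes. Finashin \cite{f1} then formulated the \emph{CDQ conjecture}, that $Y$ is completely decomposable whenever it is simply connected. He proved it for all rational and Enriques surfaces \cite{f2}, and for many double planes and complete intersections \cite{f1, f3}. Some restriction on $X$ is necessary, since Finashin and Shustin \cite{fs} found algebraic surfaces whose quotients are simply connected spin manifolds of non-zero signature. See \cite{dk} for a survey.

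Among the surfaces not of general type, this leaves those of Kodaira dimension one. Here the conjecture has been verified for particular constructions. Finashin, Kreck and Viro \cite{fkv} showed that a real logarithmic transform along a fiber with real points does not change the quotient, and certain double covers branched along fibers are treated in \cite[\S6]{f1}. The real structures on elliptic surfaces are only partially classified \cite{bm, dik}, so one cannot go through a list as in the rational case. Our main result covers all of them (see Section \ref{main}).

\begin{thm}\label{A}
Let $X$ be a compact complex surface with a relatively minimal elliptic fibration, and let $\si$ be a real structure that maps fibers to fibers. If $X/\si$ is simply connected, then it is completely decomposable.
\end{thm}

There is no assumption on sections, singular fibers, multiple fibers or the topology of $X_\R$. Combined with the work of Donaldson and Finashin, the theorem gives the following.

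\begin{thm}\label{B}
Let $X$ be a compact K\"ahler surface that is not of general type, and let $\si$ be any real structure on $X$. If $X/\si$ is simply connected, then it is completely decomposable.
\end{thm}

Thus the CDQ conjecture holds in every Kodaira dimension below two, while by \cite{fs} it fails in Kodaira dimension two. We prove nothing about surfaces of general type. As an application we determine the quotient explicitly (Corollary \ref{type}). In particular, for every real structure with real points on a Dolgachev surface the quotient is $S^4$ or a connected sum of copies of $\CPb$. So these surfaces, although exotic themselves, produce no exotic sphere and no exotic definite manifold.

The proof uses the projection of $Y$ to a disk induced by the elliptic fibration, as Finashin did for conic bundles \cite{f2}. Over the interior of the disk this projection is a Lefschetz fibration. Near a real fiber that is smooth and has real points, it is closed off by a solid torus. If this happened along the whole boundary circle, $Y$ would carry a boundary Lefschetz fibration, and the total spaces of these were classified by Behrens, Cavalcanti and Klaasse \cite{bck}, building on work of Hayano \cite{ha}. We therefore change the projection near the remaining real fibers. The main difficulty comes from arcs of fibers without real points, where Klein bottles appear and where multiple fibers can change the topology of the quotient. Over such an arc we construct a circle action whose exceptional orbits form a tangle in a 3-ball. Simple connectivity excludes closed components of the tangle, and the knotting that remains contributes only a Gluck twist on a twist-spun knot. This way of relating circle actions to twist spinning is due to Fintushel and Pao \cite{fi, pao}.

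The paper is arranged as follows. In Section \ref{fib} we perturb a real elliptic fibration to a smooth one with only nodal and smooth multiple fibers. In Section \ref{blo} we recall the classification from \cite{bck} and treat the fibers with real points. Section \ref{emp} deals with the arcs without real points, and Section \ref{main} proves the theorems. A real form of simultaneous resolution, needed in Section \ref{fib}, is given in the Appendix.

\section{Real torus fibrations}\label{fib}

\subsection{Real tori and local models}\label{tori}
All 4-manifolds are smooth and oriented, diffeomorphisms between them preserve orientation, and corners are rounded without comment. The quotient by an involution that fixes a surface has its usual smooth structure, in which the projection squares the normal coordinate. A circle action commuting with the involution descends to a smooth action on the quotient. Fixed points of the involution are called \emph{real points}.

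Let $c$ be an orientation-reversing involution of a torus $F$. It fixes two circles, one circle or nothing, and accordingly $F/c$ is an annulus, a M\"obius band or a Klein bottle. The 3-manifold
$$W(c)=\big(F\times[-1,1]\big)\big/\,(p,r)\sim(c(p),-r)$$
is a regular neighborhood of $F/c$, with boundary $F$. If $c$ has fixed points, $W(c)$ is a solid torus. If $c$ fixes two circles, each of them is isotopic to the core.

If $c$ is free, we can write $F=\R^2/\Z^2$ and
\begin{equation}\label{glide}
c(x,y)=(x+\tfrac12,-y).
\end{equation}
Then $W(c)$ is the twisted interval bundle over the Klein bottle. Translation in $x$ makes it a Seifert manifold over a disk with two exceptional fibers of order 2. A Seifert fibration of $W(c)$ of this type is unique up to isotopy \cite[Chapter VI]{ja}.

In the next definition, $t$ is a holomorphic coordinate on a small disk $\De\subset\CP^1$ centered at a critical value. If the value is real, we take $\De$ to be symmetric and $t$ to be real on $\RP^1$.

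\begin{df}\label{rtf}
Let $\si$ be an orientation-preserving involution of a closed connected 4-manifold $X$. A \emph{real torus fibration} is a smooth map $\pi:X\to\CP^1$ with $\pi\circ\si=\ov\pi$ which has finitely many critical values, whose regular fibers are tori, and whose other fibers are of the following two kinds.

(a) A \emph{nodal fiber} contains one critical point, near which $t=z^2\pm w^2$ in complex coordinates compatible with the orientation. Its vanishing cycle is essential. If the critical value is real, we also require $\si(z,w)=(\ov z,\ov w)$. The node is then called \emph{solitary} if $t=z^2+w^2$, and \emph{crossing} if $t=z^2-w^2$.

(b) Near a \emph{multiple fiber} we have $\pi^{-1}(\De)=(F\times\wt\De)/\Z_m$ and $t=s^m$. Here $m\geq2$, $F$ is a flat torus, $\wt\De$ is a disk with coordinate $s$, and $\Z_m$ is generated by
$$g(p,s)=(p+\xi,e^{2\pi i/m}s)$$
for an element $\xi\in F$ of order $m$. If the critical value is real, we also require that $\si$ lifts to $\wt\si(p,s)=(c(p),\ov s)$ for an affine involution $c$.
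\end{df}

Over a small disk around a real regular value, the equivariant Ehresmann theorem gives $\pi^{-1}(\De)=F\times\De$ with $\si(p,t)=(c(p),\ov t)$, where $c$ reverses orientation. The local models show that $X_\R$ is a surface and that $\pi(X_\R)$ has no isolated points.

\subsection{Perturbing an elliptic fibration}
We do not deform the complex surface. It is enough to change the map.

\begin{pro}\label{gen}
Let $\pi:X\to\CP^1$ be a relatively minimal elliptic fibration of a compact complex surface, and let $\si$ be a real structure with $\pi\circ\si=\ov\pi$. Then $(X,\si)$ carries a real torus fibration.
\end{pro}

\nt{\bf Proof}. We make small changes of $\pi$ in the interior of $N=\pi^{-1}(\De)$, for a small disk $\De$ around each critical value. For a pair of non-real values we treat one of them, ignoring $\si$, and transport the result by $\si$. So assume that the value is real. By Kodaira's classification \cite{bhpv}, the fiber is of type ${}_mI_n$ with $m\geq2$, or of type $I_n^*$, $IV^*$, $III^*$, $II^*$, or it is reduced.

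\emph{Step 1: the type ${}_mI_n$.} Let $s:\wt N\to\wt\De$ be the normalized pull-back of $N$ by $t=s^m$. Then $\wt N\to N$ is an unbranched cyclic covering, and the critical points of $s$ are the nodes of its reduced central fiber. The deck group and the lift of $\si$ generate a dihedral group $G$. The function $s$ is equivariant for the standard action of $G$ on $\C$.

The stabilizer of a node is trivial or is generated by a reflection, so it fixes a non-zero complex number. Hence there is a $C^1$-small equivariant function $h:\wt N\to\C$, supported near the nodes, which equals a non-zero constant near each node. The function $s'=s+h$ has the same critical points as $s$, and $0$ is a regular value of it. Replace $t\circ\pi$ by $(s')^m$, which descends to $N$.

Radial transport for a $G$-invariant connection identifies a neighborhood of $F=\{s'=0\}$ with the product of $F$ and a disk, on which $G$ acts diagonally. The finite group $G$ preserves a flat metric on the torus $F$. The deck group acts on $F$ freely and preserves its orientation, so it acts by translations. Thus the new central fiber is as in Definition \ref{rtf}(b). The remaining critical points in $N$ are holomorphic and non-degenerate.

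\emph{Step 2: the other non-reduced types.} The components of multiplicity at least two form a $\si$-invariant connected proper subcurve $E$ of the fiber, hence an ADE configuration of $(-2)$-curves. The map $\pi$ has no critical points in $N\setminus E$. Contracting $E$ gives a rational double point with a real structure, which we embed equivariantly in $\C^3$. Let $r:\wt V\to V\subset\C^3$ be the contraction, where $\wt V$ is a compact invariant neighborhood of $E$. Then $t\circ\pi=\varphi\circ r$ on $\wt V$, for a holomorphic function $\varphi$ on a ball in $\C^3$ with real coefficients.

The lemma in the Appendix gives equivariant diffeomorphisms $\psi_\tau:\wt V\to V_\tau$ onto nonsingular complex surfaces in the ball, which converge to $r$ as $\tau\to0$. Replace $\varphi\circ r$ by $\varphi\circ\psi_\tau$, interpolating in a collar of $\pa\wt V$ with an invariant cut-off function. For small $\tau$ the new map has no critical points in the collar. Its critical set in $\wt V$ is therefore a compact analytic subset of $V_\tau\subset\C^3$, so it is finite.

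\emph{Step 3: isolated critical points.} Outside the multiple fibers there are now finitely many critical points. Near each of them the map is holomorphic for a complex structure that is compatible with the orientation and is reversed by $\si$. Add to the map a small linear form in local holomorphic coordinates, multiplied by a cut-off function. Do this symmetrically at conjugate points, and use real coordinates and a real form at real points. A generic form makes the new critical points non-degenerate. This is true for real forms as well, because the bad forms lie in a proper analytic subset.

Next add small functions, constant near each critical point, so that the critical values become distinct and the non-real critical points have non-real values. The Morse lemma, in its real analytic form at the real points, gives the charts in Definition \ref{rtf}(a).

The regular values form a connected set, over part of which the map has not changed. Hence all regular fibers are tori. Finally, an inessential vanishing cycle would give a sphere of square $-1$ in $N$. This is impossible, since $H_2(N;\Z)$ is generated by the components of the original fiber and each of them has square $0$ or $-2$. \qed

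\section{Quotient fibrations and Lefschetz blocks}\label{blo}

\subsection{Boundary Lefschetz fibrations}
All our Lefschetz fibrations have genus one, and their local charts are compatible with the orientation. A \emph{Lefschetz handle} is a 2-handle attached along a curve on a torus, with framing $-1$ relative to that torus.

Call a closed 4-manifold a \emph{boundary Lefschetz manifold} if it is a union $Z\cup U$, where $Z$ is a Lefschetz fibration over a disk, $U$ is a bundle of solid tori over the circle, and the torus bundles $\pa Z$ and $\pa U$ are identified fiberwise.

\begin{thm}[Behrens--Cavalcanti--Klaasse \cite{bck}]\label{BCK}
A boundary Lefschetz manifold is either completely decomposable or diffeomorphic to $(S^1\times S^3)\#n\CPb$ for some $n\geq0$.
\end{thm}

In \cite{bck} this is stated for the total spaces of boundary Lefschetz fibrations over the disk. To compare the two forms, note that $U$ is attached to $Z$ as a 2-handle along the meridian of a solid torus, with the fiber framing, followed by two 3-handles and a 4-handle. The monodromy of $Z$ preserves this meridian up to sign. So the meridian and the vanishing cycles form an abstract cycle system in the sense of \cite[\S2]{bck}. The fibration constructed there from this system has the same 0-, 1- and 2-handles. The closed manifolds are then diffeomorphic by the theorem of Laudenbach and Po\'enaru \cite{lp}, that every diffeomorphism of the boundary of $\natural_k(S^1\times B^3)$ extends over it.

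\subsection{Blocks}
A \emph{block} is a compact 4-manifold $P$ with a decomposition $\pa P=V_-\cup_TV_+$ of its boundary into two solid tori. Diffeomorphisms of blocks are required to preserve the decomposition.

Take a Lefschetz fibration over the square $[0,1]^2$, with critical values in the interior, and a solid torus $V$. Attach $V\times[0,1]$ by a fiberwise identification of $\pa V\times[0,1]$ with the part lying over the bottom edge. Let $T$ be the fiber over the midpoint of the top edge. A block diffeomorphic to one of this form is a \emph{Lefschetz block}. If there are no critical points, we obtain the \emph{trivial block}, which is $S^1\times B^3$ as a manifold. Attaching a Lefschetz handle to it along a curve on a parallel copy of $T$ gives a Lefschetz block with one critical point.

By uniqueness of collars, any diffeomorphism between solid tori is isotopic to one that is a product on prescribed collars of their boundaries. Therefore, when Lefschetz blocks are glued along $V_\pm$, we may assume that the gluing preserves the fibers. In particular, the union of two Lefschetz blocks along $V_+$ of the first and $V_-$ of the second is a Lefschetz block.

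\begin{lem}\label{simple}
A block that is diffeomorphic as a manifold to $S^1\times B^3$ or to $B^4$ is a Lefschetz block.
\end{lem}

\nt{\bf Proof}. In the first case $\pa P=S^1\times S^2$, so the meridians of $V_-$ and $V_+$ agree. Hence there is a diffeomorphism from $\pa P$ to the boundary of the trivial block that preserves the decomposition. It extends over $P$ by \cite{lp}.

In the second case the meridians meet once. Consider the Lefschetz block with one vanishing cycle, which meets the meridian of $V$ once. Its 2-handle cancels the 1-handle, so this block is a 4-ball and its two meridians also meet once. We again obtain a diffeomorphism of the boundaries that preserves the decomposition. It extends by Cerf's theorem \cite{ce}. \qed\\

The second case plays the role of the nodal trade in toric geometry \cite{sy}. Since only the diffeomorphism type of the ball is used, no sign has to be checked.

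\subsection{Fibers with real points}\label{real}
Let $\pi:X\to\CP^1$ be a real torus fibration. It induces a map
$$\rho:Y=X/\si\longrightarrow D$$
to the closed upper hemisphere, with $\pa D=\RP^1$. Over the interior of $D$ this is just $\pi$.

\begin{lem}\label{sc}
If $Y$ is simply connected, then $X_\R\neq\emptyset$ and all multiple fibers lie over $\RP^1$.
\end{lem}

\nt{\bf Proof}. If $X_\R=\emptyset$, then $X\to Y$ is a connected double covering. Suppose there is a fiber of multiplicity $m$ over an interior point of $D$. Pull back the $m$-fold cyclic covering of $D$ branched at that point. By Definition \ref{rtf}(b), the result extends across the fiber to a connected unbranched covering of $Y$. \qed\\

Call a point of $\RP^1$ \emph{ordinary} if it is a regular value and its fiber has a real point. Over a collar of an arc of ordinary points, $Y$ is the product of the arc and the solid torus $W(c)$. Let $J\subset\RP^1$ be a closed arc with ordinary endpoints. Let $H\subset D$ be a thin half-disk with diameter $J$ that contains no non-real critical value. Then
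$$P(J)=\rho^{-1}(H)$$
is a block, whose two solid tori lie over the two halves of the semicircle bounding $H$.

\begin{lem}\label{loc}
Let $\De$ be a small disk around a real critical value, and put $N=\pi^{-1}(\De)$.

(i) If the fiber is multiple and has a real point, or if it has a crossing node, then $N/\si\cong S^1\times B^3$.

(ii) If the fiber has a solitary node and the nearby points of $\RP^1$ on both sides are ordinary, then $N/\si\cong B^4$.
\end{lem}

\nt{\bf Proof}. For a multiple fiber we repeat the argument of \cite{fkv}. The manifold $N$ is a flat disk bundle over the flat torus $F_0=F/\langle\xi\rangle$. The involution acts on $F_0$ with a fixed point, so it is a linear reflection there. The lines parallel to its $(-1)$-eigenspace are the fibers of a circle fibration $F_0\to S^1$, and each is preserved by $\si$. The part of $N$ over such a circle is a solid torus. On it $\si$ reflects the core, and reflects the normal disks at the two fixed points of the core. The quotient of this solid torus is a 3-ball. So $N/\si$ is an orientable $B^3$-bundle over the circle, which is trivial by \cite{ce}.

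For a nodal fiber take a small number $t_1>0$, and consider the invariant function $|t\circ\pi-t_1|^2$. Off the fiber over $t_1$ its only critical point is the node, which is non-degenerate of index 2. Hence $N$ is obtained equivariantly by attaching a handle $D^2\times D^2$, with a linear involution, to the preimage of a small disk around $t_1$. The fiber over $t_1$ has real points, so the quotient of this preimage is $W(c)\times[0,1]\cong S^1\times B^3$.

For a crossing node, $\si$ reflects both factors of the handle. The quotient of the handle is a 4-ball attached along a 3-ball, which does not change the manifold. This proves (i).

For a solitary node, $\si$ is the identity on the core of the handle and minus the identity on the cocore. The quotient is again a 2-handle, attached along the real circle that shrinks to the node. In case (ii) real points remain after this circle disappears, so $c$ fixes two circles. The attaching circle is thus isotopic to the core of the solid torus $W(c)$, and the 2-handle cancels the 1-handle. \qed

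\section{Arcs of fibers without real points}\label{emp}

Assume throughout this section that $Y$ is simply connected. The closed set $\pi(X_\R)\subset\RP^1$ is non-empty and has no isolated points. Its complement consists of finitely many open arcs, which we call \emph{empty arcs}. Fix one of them, $A$. The critical fibers over $A$ are multiple fibers without real points. The two endpoints of $A$ are distinct. Over each of them lies either a solitary node or a multiple fiber with real points, and the points just beyond are ordinary. Let $J$ be a slightly larger closed arc, and put $P=P(J)$.

\subsection{A circle action}
A fixed point of a circle action has \emph{weights} $(p,q)$ if the action is $(e^{ip\theta}u,e^{iq\theta}v)$ in local coordinates compatible with the orientation. The weights are defined up to order and a simultaneous change of sign.

\begin{lem}\label{circ}
There is an effective circle action on $P$, preserving $V_-$ and $V_+$, with the following properties.

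(i) The orbit space is a 3-ball $Q$, and $V_\pm$ project to the two hemispheres of $\pa Q$.

(ii) The non-free orbits form a non-empty compact 1-manifold $\Ga\subset Q$. Its endpoints in the interior of $Q$ are fixed points of weights $(1,-2)$. All its other points are orbits with stabilizer $\Z_2$.

(iii) Each end of $A$ with a solitary node contributes two endpoints of $\Ga$, one inside $Q$ and one inside the corresponding hemisphere. There are no other endpoints.
\end{lem}

\nt{\bf Proof}. Cut $H$ along short segments transverse to $A$ at regular values, so that each piece contains one critical value. This cuts $P$ into a chain of pieces of the form $N/\si$, with $N$ as in Lemma \ref{loc}. They are separated by walls $W(c)$ with $c$ free. We may take $T$ to be the boundary of one wall. On each piece we construct an action that induces on its walls a Seifert fibration as in Subsection \ref{tori}.

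\emph{A multiple fiber without real points.} In Definition \ref{rtf}(b) the involution $c$ is free, so we write it in the form (\ref{glide}). Put $\xi=(\xi_1,\xi_2)$. The relation $\wt\si g\wt\si=g^{-1}$ gives $2\xi_1=0$ in $\R/\Z$. If $\xi_1=\frac12$, then $g\wt\si$ has a fixed point, contrary to assumption. Hence $\xi_1=0$, and
$$N=S^1\times R,\qquad \si(x,q)=(x+\tfrac12,h(q)).$$
Here $R=(S^1\times\wt\De)/\Z_m$ is a solid torus, and the involution $h$ is induced by $(y,s)\mapsto(-y,\ov s)$. Translation in $x$ descends to $N/\si$. The orbit space is the 3-ball $R/h$. The non-free orbits have stabilizer $\Z_2$ and correspond to the two fixed arcs of $h$, whose four endpoints lie on the two walls.

\emph{An end with a multiple fiber.} By Lemma \ref{loc} this piece is $S^1\times B^3$. Its boundary is the union of the wall $W(c)$ and a solid torus. The only slope on $\pa W(c)$ that is trivial in $H_1(W(c);{\bf Q})$ is the $y$-circle. Since the union is $S^1\times S^2$, this slope is the meridian of the solid torus. The boundary of the piece is therefore the boundary of
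$$(S^1\times B^3)\big/\,(x,q)\sim(x+\tfrac12,h(q)),$$
where $h$ is now a half-turn of the ball. This manifold is also diffeomorphic to $S^1\times B^3$, so by \cite{lp} the identification of the boundaries extends to the piece. Use the action by translation in $x$. The orbit space is the ball $B^3/h$. The non-free orbits form the axis of $h$, which joins the two exceptional fibers of the wall.

\emph{An end with a solitary node.} Put $u=z+iw$ and $v=z-iw$. Then $t=uv$ and $\si(u,v)=(\ov v,\ov u)$, and the fibers over $t<0$ have no real points. Near the node use the action $(e^{i\theta}u,e^{-i\theta}v)$. It preserves $t$ and commutes with $\si$.

The rest of $N$ is a bundle of annuli over $\De$. Trivialize it as $C\times\De$ by radial transport, for a $\si$-invariant connection that is also invariant under the circle near the boundary. The involution induced on the annulus $C$ is free and exchanges the boundary circles, so its quotient is a M\"obius band. The given rotation of a boundary collar extends over the M\"obius band and lifts to a free action on $C$. This extends the action over $N$.

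Near the node, the functions $t$ and $|u|^2-|v|^2$ identify the orbit space with a domain in $\C\times\R$. It follows that $N/S^1=\De\times S^1$, with $\si$ acting by a reflection on each factor. The orbit space of $N/\si$ is thus a 3-ball. The orbits preserved by $\si$ form two arcs over the real diameter of $\De$. On the arc coming from $C$, the involution turns each orbit by a half. On the arc $|u|=|v|$ it does the same for $t<0$, while for $t>0$ it fixes the orbit pointwise, so that the orbit is free in $N/\si$. Hence the non-free orbits in $N/\si$ form one arc from the wall to $\pa P$ and one arc from the wall to the node.

In $X$ the node has weights $(1,-1)$. Its tangent space is the sum of the real and the imaginary plane, both invariant under the circle. Passing to $Y$ squares the coordinate on the imaginary plane and preserves orientation. So the weights in $Y$ are $(1,-2)$.

It remains to join the pieces. By the uniqueness of the Seifert fibration of a wall, each gluing map is isotopic to an equivariant one, possibly after reversing the action on the next piece. These changes do not affect the block $P$ or the weights. The orbit space is a chain of 3-balls glued along disks, so it is a 3-ball. The solid tori $V_\pm$ are invariant and contain no fixed points, so their orbit spaces are disks. Statements (ii) and (iii) follow from the descriptions above. \qed

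\subsection{The exceptional set}
The multiple fibers over $A$ make $\Ga$ a tangle which may be complicated. We will not need to identify it.

\begin{lem}\label{noloop}
The 1-manifold $\Ga$ has no closed component.
\end{lem}

\nt{\bf Proof}. Suppose $\gamma$ is a closed component, and let $S\subset P$ be the surface over it. Pull back to $P\setminus S$ the connected double covering of $Q\setminus\gamma$. The result is connected, because the orbits are connected. A meridian of $S$ projects to twice a meridian of $\gamma$, so the covering extends over $S$ without branching. It is trivial over $\pa P$, because $\pa Q$ is a sphere disjoint from $\gamma$. Hence it extends to a connected double covering of $Y$, a contradiction. \qed

\begin{pro}\label{empty}
Either $P$ is a Lefschetz block, or it is obtained from a Lefschetz block by two operations in the interior: a connected sum with $\CPb$, and the replacement of a tubular neighborhood of a circle by the exterior of a 2-twist-spun knot in $S^4$.
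\end{pro}

\nt{\bf Proof}. By Lemmas \ref{circ} and \ref{noloop}, $\Ga$ is a non-empty union of arcs. So at least one end of $A$ has a solitary node, and there are three cases.

\emph{Case 1: $\Ga$ is one arc, from $\pa Q$ to a fixed point.} The preimage of $\Ga$ is a properly embedded invariant disk. An invariant tubular neighborhood of it is a 4-ball. The image of this neighborhood is cut off from $Q$ by a properly embedded disk, and by Alexander's theorem the rest of $Q$ is a 3-ball. The action over that ball is free. So the rest of $P$ is $S^1\times B^3$, attached along $S^1\times D^2$ for a disk $D^2\subset\pa B^3$. This is a collar, and therefore $P\cong B^4$. Lemma \ref{simple} applies.

\emph{Case 2: $\Ga$ consists of two arcs, each from $\pa Q$ to a fixed point.} They start in different hemispheres. Take a thin regular neighborhood of the union of one hemisphere and its arc. The frontier is a disk disjoint from $\Ga$, and we may take its boundary to be the equator. The preimage of this disk is a solid torus $V_0$ with $\pa V_0=T$. It cuts $P$ into two blocks, with boundaries $V_-\cup V_0$ and $V_0\cup V_+$. Each of them is a 4-ball by the argument of Case 1. Hence each is a Lefschetz block, and so is their union $P$.

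\emph{Case 3: $\Ga$ consists of an arc $\alpha$ joining the two hemispheres and an arc $\beta$ joining the two fixed points.} The preimage of $\beta$ is a component of the fixed set of $\Z_2$, so it is a smooth invariant sphere. Orient it so that its tangent weights at the two poles are $2$ and $-2$. Both poles have weights $(1,-2)$, so the normal weights are $-1$ and $1$ respectively. The sphere thus has square $(-1-1)/2=-1$. Its tubular neighborhood is equivariantly the blow-up at the origin of the linear action with weights $(1,-1)$. Blowing down gives $P=P'\#\CPb$. The orbit space of $P'$ is the ball obtained by collapsing $\beta$ to a point. Its non-free orbits are $\alpha$ and one fixed point of weights $(1,-1)$.

Join this point to a point of $\pa Q$ near the equator by an arc missing $\alpha$. Remove a half-ball neighborhood of this arc, and let $Q_1$ be the remaining ball. Denote its preimage by $E$. The equator makes $E$ a block. The preimage of the half-ball is a 2-handle, attached to $E$ along a free orbit on an invariant torus parallel to $T$. The action with weights $(1,-1)$ is the rotation along the vanishing cycle of the Lefschetz singularity $uv$. So the framing is $-1$ relative to the nearby orbits, that is, relative to the torus. Thus $P'$ is $E$ with one Lefschetz handle attached.

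We now identify $E$. Let $K$ be the knot obtained by closing up $\alpha\subset Q_1$. The double covering $\Sigma\to Q_1$ branched along $\alpha$ is the punctured double branched covering of $K$. Let $h$ be its covering involution. Both $E$ and
$$E'=(S^1\times\Sigma)\big/\,(x,q)\sim(x+\tfrac12,h(q))$$
are unit circle bundles of complex line bundles over the orbifold $Q_1$, which has isotropy $\Z_2$ along $\alpha$. In both line bundles the isotropy acts by $-1$. Their ratio is therefore an ordinary line bundle over the ball $Q_1$, and it is trivial. So $E\cong E'$. By Zeeman's fibration theorem \cite{ze}, $E'$ is the exterior of the 2-twist spin of $K$, up to orientation.

In particular $\pa E\cong S^1\times S^2$. As in Lemma \ref{simple}, we can identify $\pa E$ with the boundary of the trivial block, preserving the decomposition. Replacing $E$ by the trivial block turns $P'$ into a Lefschetz block with one critical point. Conversely, $P'$ is recovered from that block by removing a slightly smaller copy of $S^1\times B^3$ and inserting $E$. \qed\\

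\nt{\bf Remark.} The summand $\CPb$ in Case 3 is a fibered counterpart of the blow-up that occurs in the quotient when a real surface passes through a nodal degeneration; compare \cite[\S4]{f1}.

\section{Complete decomposability of the quotients}\label{main}

We first prove the result for smooth fibrations. In this form it also applies to real elliptic Lefschetz fibrations over $\CP^1$ in the sense of Salepci \cite{sa}, whether or not they are algebraic.

\begin{thm}\label{smooth}
Suppose that $(X,\si)$ carries a real torus fibration and that $Y=X/\si$ is simply connected. Then $Y$ is completely decomposable.
\end{thm}

\nt{\bf Proof}. Choose disjoint closed arcs $J_i\subset\RP^1$ with ordinary endpoints, one around the closure of each empty arc and one around each remaining real critical value. Every point of $\RP^1$ outside these arcs is ordinary. By Lemma \ref{sc} there are no multiple fibers over the interior of $D$. So the complement of the blocks $P(J_i)$ in $Y$ consists of a Lefschetz fibration over a disk and bundles of solid tori over the complementary arcs.

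The blocks around single critical values are Lefschetz blocks, by Lemmas \ref{loc} and \ref{simple}. The others are described by Proposition \ref{empty}. Replace every $P(J_i)$ by the corresponding Lefschetz block. The Lefschetz fibrations join to one over a disk, and the bundles of solid tori join to one over a circle. We obtain a boundary Lefschetz manifold $M$. For some $k\geq0$, the manifold $Y$ results from $M\#k\CPb$ by replacing neighborhoods of disjoint circles $\gamma_1,\dots,\gamma_k$ by exteriors $E_1,\dots,E_k$ of 2-twist-spun knots.

The abelianization $\pi_1(E_j)\to\Z=\pi_1(S^1\times B^3)$ is onto and is compatible with the inclusions of the common boundary. By van Kampen's theorem, $\pi_1(M)$ is a quotient of $\pi_1(Y)$. Hence $M$ is simply connected, and it is completely decomposable by Theorem \ref{BCK}.

In dimension four, homotopic embeddings of a compact 1-manifold are isotopic. We may therefore assume that the $\gamma_j$ are standard circles in disjoint balls. The exterior of a standard circle in $S^4$ is $S^2\times D^2$, so
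$$Y\cong M\,\#\,k\CPb\,\#\,S_1\#\cdots\#S_k,\qquad S_j=E_j\cup(S^2\times D^2).$$
By Gluck \cite{gl}, $S_j$ is either $S^4$ or the Gluck twist of $S^4$ along the 2-twist-spun knot. Gordon \cite{go} proved that the Gluck twist along any twist-spun knot is diffeomorphic to $S^4$; see also \cite{pao}. Thus $Y\cong M\#k\CPb$. \qed\\

\nt{\bf Proof of Theorem \ref{A}}. Let $X\to B$ be the fibration. The real structure induces an anti-holomorphic involution $c_B$ of $B$. Since $Y$ is simply connected, $X_\R\neq\emptyset$, so $c_B$ has fixed points. The map $Y\to B/c_B$ has connected fibers, hence is onto on fundamental groups. So $B/c_B$ is a simply connected compact surface with boundary, that is, a disk. It follows that $(B,c_B)$ is $\CP^1$ with its standard conjugation. Now apply Proposition \ref{gen} and Theorem \ref{smooth}. \qed\\

\nt{\bf Proof of Theorem \ref{B}}. The involution $\si^*$ exchanges $H^{1,0}(X)$ and $H^{0,1}(X)$. Hence $b_1(Y)$ equals the irregularity of $X$, which must then vanish. By the Enriques--Kodaira classification, $X$ is rational, or its minimal model is a K3 surface, an Enriques surface or a surface of Kodaira dimension one. The rational case is proved in \cite{f2}.

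In the other cases distinct exceptional curves are disjoint. So $X$ is obtained from a real minimal surface by blowing up real points and pairs of conjugate points. The first operation does not change the quotient, since $\CPb/\mathrm{conj}\cong S^4$. The second adds a summand $\CPb$. We may thus assume that $X$ is minimal. The K3 case is in \cite{do}, and the Enriques case is in \cite{f2}. In Kodaira dimension one the elliptic fibration is defined by a pluricanonical system. Hence $\si$ maps fibers to fibers, and Theorem \ref{A} applies. \qed

\begin{cor}\label{type}
Let $X$ be a minimal K\"ahler surface of Kodaira dimension one, and let $\si$ be a real structure such that $Y=X/\si$ is simply connected. Put $n=\chi(\mathcal O_X)$, and let $e$ be the Euler characteristic of $X_\R$. If $Y$ is not spin, then
$$Y\cong(n-1)\,\CP^2\ \#\ \Big(5n-1+\frac e2\Big)\,\CPb.$$
If $Y$ is spin, then $e=-8n$ and $Y\cong\#_{n-1}(S^2\times S^2)$.
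\end{cor}

\nt{\bf Proof}. The surface $X$ has Euler characteristic $12n$ and signature $-8n$. The totally real surface $X_\R$ has normal Euler number $-e$ in $X$. The formulas for a double branched covering show that $Y$ has Euler characteristic $6n+e/2$ and signature $-4n-e/2$. Hence $b^+(Y)=n-1$ and $b^-(Y)=5n-1+e/2$. A completely decomposable manifold is determined by these two numbers and the parity of its intersection form, and in the spin case $b^+=b^-$. \qed\\

\nt{\bf Remarks.} (1) For a Dolgachev surface $n=1$. Hence every real structure with real points has quotient $\#_{4+e/2}\CPb$.

(2) Connected sums preserve positive scalar curvature \cite{grl}. So every quotient in Theorem \ref{B} admits such a metric, and its Seiberg--Witten invariants vanish for each orientation with $b^+>1$.

(3) The theorems concern the manifold $Y$ and not the pair $(Y,X_\R)$. The diffeomorphisms in Lemma \ref{simple} ignore the real part. This is unavoidable, since the real parts of Dolgachev surfaces give the exotic knottings in $S^4$ of \cite{fkv}.

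\vspace{6mm}

\nt{\bf Appendix: Real smoothings of rational double points}
\vspace{2mm}

We record the real form of simultaneous resolution used in Proposition \ref{gen}. Let $V$ be the intersection of a small closed ball in $\C^3$ with a surface that is defined by a real equation and has a rational double point at the origin. Let $r:\wt V\to V$ be the minimal resolution, with its induced real structure.
\vspace{2mm}

\nt{\bf Lemma.} \emph{For small $\tau>0$ there are nonsingular complex surfaces $V_\tau$ in the ball, invariant under conjugation, and equivariant diffeomorphisms $\psi_\tau:\wt V\to V_\tau$, such that $\psi_\tau\to r$ in $C^\infty(\wt V,\C^3)$ as $\tau\to0$.}
\vspace{2mm}

\nt{\bf Proof}. Choose a real basis of the Tjurina algebra. Then the semi-universal deformation $\mathcal V\to B$ of the singularity has real coefficients. By Brieskorn and Artin \cite{br, ar}, there are a finite surjective map of smooth germs $\wt B\to B$ and a simultaneous resolution $\wt{\mathcal V}\to\wt B$ of the pulled back family. Moreover this resolution is universal: every simultaneous resolution of a pull-back of $\mathcal V$ is induced from it by a unique map of germs over $B$.

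The complex conjugate of $\wt{\mathcal V}\to\wt B$ is again such a resolution. Universality gives compatible anti-holomorphic maps of $\wt B$ and $\wt{\mathcal V}$ to themselves, which cover the conjugations of $B$ and $\mathcal V$. By uniqueness they are involutions. The fixed set in $\wt B$ is a totally real submanifold of maximal dimension through the base point. It is therefore not contained in the preimage of the discriminant, which is a proper analytic subset. Choose a real analytic arc $\tau\mapsto b_\tau$ in the fixed set that meets this preimage only at the base point $b_0$.

Over this arc, the part of $\wt{\mathcal V}$ that maps to the ball is a smooth family of compact manifolds with boundary and with involution. The fiber over $b_0$ is $\wt V$. For $\tau>0$ the fiber maps isomorphically onto a nonsingular surface $V_\tau$. An equivariant trivialization of the family gives the maps $\psi_\tau$. \qed

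\begin{thebibliography}{99}

\bibitem{ak} S. Akbulut, On quotients of complex surfaces under complex conjugation, J. Reine Angew. Math. 447 (1994), 83--90.

\bibitem{ar} M. Artin, Algebraic construction of Brieskorn's resolutions, J. Algebra 29 (1974), 330--348.

\bibitem{bhpv} W. Barth, K. Hulek, C. Peters and A. Van de Ven, Compact complex surfaces, 2nd ed., Springer, 2004.

\bibitem{bck} S. Behrens, G. R. Cavalcanti and R. L. Klaasse, Classification of boundary Lefschetz fibrations over the disc, in: Geometry and Physics, Vol. II, Oxford Univ. Press, 2018; arXiv:1706.09207.

\bibitem{bm} F. Bihan and F. Mangolte, Topological types of real regular Jacobian elliptic surfaces, Geom. Dedicata 127 (2007); arXiv:math/0606112.

\bibitem{br} E. Brieskorn, Singular elements of semi-simple algebraic groups, Actes du Congr\`es International des Math\'ematiciens (Nice, 1970), Tome 2, 279--284.

\bibitem{ce} J. Cerf, Sur les diff\'eomorphismes de la sph\`ere de dimension trois ($\Gamma_4=0$), Lecture Notes in Math. 53, Springer, 1968.

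\bibitem{dik} A. Degtyarev, I. Itenberg and V. Kharlamov, On deformation types of real elliptic surfaces, Amer. J. Math. 130 (2008); arXiv:math/0610063.

\bibitem{dk} A. Degtyarev and V. Kharlamov, Topological properties of real algebraic varieties: du c\^ot\'e de chez Rokhlin, Russian Math. Surveys 55 (2000); arXiv:math/0004134.

\bibitem{do} S. K. Donaldson, Yang--Mills invariants of four-manifolds, in: Geometry of low-dimensional manifolds 1, London Math. Soc. Lecture Note Ser. 150, 1990, 5--40.

\bibitem{f1} S. Finashin, Rokhlin conjecture and quotients of complex surfaces by complex conjugation, J. Reine Angew. Math. 481 (1996); arXiv:dg-ga/9506007.

\bibitem{f2} S. Finashin, Decomposability of quotients by complex conjugation for rational and Enriques surfaces, Topology Appl. 79 (1997); arXiv:dg-ga/9603004.

\bibitem{f3} S. Finashin, Complete decomposability of quotients by complex conjugation for real complete intersection surfaces, Rev. Mat. Univ. Complut. Madrid 10 (1997), supplement; arXiv:dg-ga/9512005.

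\bibitem{fkv} S. Finashin, M. Kreck and O. Viro, Non-diffeomorphic but homeomorphic knottings of surfaces in the 4-sphere, Lecture Notes in Math. 1346, Springer, 1988, 157--198.

\bibitem{fs} S. Finashin and E. Shustin, On imaginary plane curves and Spin quotients of complex surfaces by complex conjugation, Amer. Math. Soc. Transl. Ser. 2, 180 (1997).

\bibitem{fi} R. Fintushel, Locally smooth circle actions on homotopy 4-spheres, Duke Math. J. 43 (1976), 63--70.

\bibitem{gl} H. Gluck, The embedding of two-spheres in the four-sphere, Trans. Amer. Math. Soc. 104 (1962), 308--333.

\bibitem{go} C. McA. Gordon, Knots in the 4-sphere, Comment. Math. Helv. 51 (1976), 585--596.

\bibitem{grl} M. Gromov and H. B. Lawson, The classification of simply connected manifolds of positive scalar curvature, Ann. of Math. 111 (1980), 423--434.

\bibitem{ha} K. Hayano, Complete classification of genus-1 simplified broken Lefschetz fibrations, Hiroshima Math. J. 44 (2014).

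\bibitem{ja} W. Jaco, Lectures on three-manifold topology, CBMS Regional Conf. Ser. in Math. 43, Amer. Math. Soc., 1980.

\bibitem{ku} N. Kuiper, The quotient space of $\CP(2)$ by complex conjugation is the 4-sphere, Math. Ann. 208 (1974), 175--177.

\bibitem{lp} F. Laudenbach and V. Po\'enaru, A note on 4-dimensional handlebodies, Bull. Soc. Math. France 100 (1972), 337--344.

\bibitem{ma} W. S. Massey, The quotient space of the complex projective plane under conjugation is a 4-sphere, Geom. Dedicata 2 (1973), 371--374.

\bibitem{pao} P. S. Pao, Nonlinear circle actions on the 4-sphere and twisting spun knots, Topology 17 (1978), 291--296.

\bibitem{sa} N. Salepci, Classification of totally real elliptic Lefschetz fibrations via necklace diagrams, J. Knot Theory Ramifications 21 (2012).

\bibitem{sy} M. Symington, Four dimensions from two in symplectic topology, Proc. Sympos. Pure Math. 71, Amer. Math. Soc., 2003, 153--208.

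\bibitem{ze} E. C. Zeeman, Twisting spun knots, Trans. Amer. Math. Soc. 115 (1965), 471--495.

\end{thebibliography}

\end{document}
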